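\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{The orbit model for nilpotent Gelfand pairs via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a nilpotent Gelfand pair $(K,N)$, the orbit method gives a bijection $\Psi$ from the bounded spherical functions onto a set of $K$-orbits in $\mf n^*$. Friedlander, Grodzicki, Johnson, Ratcliff, Romanov, Strasser and Wessel showed that $\Psi$ is a homeomorphism for non-degenerate pairs with spherical central orbits. We give a short proof. A highest weight vector in Fock space, weighted by a Gaussian, is largest at a spherical point. The Schwarz lemma at that point shows that a spherical function $\phi$ is close to the Fourier transform of the orbit $\Psi(\phi)$, and the theorem follows. A separate argument then removes both hypotheses, as conjectured by Benson and Ratcliff.
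\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $K$ be a compact group of automorphisms of a connected, simply connected nilpotent Lie group $N$. One calls $(K,N)$ a \emph{nilpotent Gelfand pair} when the $K$-invariant integrable functions on $N$ commute under convolution. This forces $N$ to have step at most two \cite{BJR1}. The spectrum of the convolution algebra is the \emph{Gelfand space} $\Delta(K,N)$ of bounded $K$-spherical functions on $N$, with the topology of locally uniform convergence.

Benson and Ratcliff \cite{BRfree} applied the orbit method to $K\ltimes N$ and obtained a bijection
\[
\Psi:\Delta(K,N)\longrightarrow \mc A(K,N)\subset\mf n^*/K
\]
onto the set of \emph{$K$-spherical orbits}. We recall its description in Section~\ref{moment}. They conjectured that $\Psi$ is always a homeomorphism, and proved this for free two-step groups. They later treated Heisenberg groups \cite{GEOM,BRH} and, through Vinberg's classification, the pairs for which $K$ is irreducible on $\mf n/[\mf n,\mf n]$ \cite{BRirr}. The paper \cite{F+} treats the following class, with no irreducibility assumption. Write $\mf n=\V\oplus\mf z$, where $\mf z$ is the center and the sum is orthogonal for a $K$-invariant inner product.

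\begin{definition}
\label{central}
The pair $(K,N)$ has \textbf{spherical central orbits} if a generic $K$-orbit in $\mf z$ has codimension one.
\end{definition}

\begin{definition}
\label{nondeg}
Such a pair is \textbf{non-degenerate on} $\V$ if, for a fixed unit vector $A\in\mf z$, the form $\langle A,[\,\cdot\,,\cdot\,]\rangle$ on $\V$ is non-degenerate.
\end{definition}

Our main purpose is to give a simple proof of the theorem of that paper.

\begin{theorem}[\cite{F+}]
\label{main}
If a nilpotent Gelfand pair $(K,N)$ has spherical central orbits and is non-degenerate on $\V$, then $\Psi:\Delta(K,N)\to\mc A(K,N)$ is a homeomorphism.
\end{theorem}

The proof in \cite{F+} embeds $\Delta(K,N)$ in a Euclidean space by the eigenvalues of invariant differential operators \cite{FR07}. It compares the leading terms of these eigenvalues with the values of invariant polynomials at ``well-adapted'' spherical points, and it calls on the theorem for Heisenberg groups. That theorem rests in turn on the classification of multiplicity free actions \cite{BRH}. We replace all of this by one inequality. For $\ell\in\mf n^*\cong\mf n$ put
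\[
\omega_\ell(x)=\int_K e^{i\langle \ell,kx\rangle}\,dk .
\]
This is the Fourier transform of the invariant probability measure on $K\ell$.

\begin{theorem}
\label{estimate}
For every nilpotent Gelfand pair there is a constant $C$ with the following property. If $\phi\in\Delta(K,N)$, $\Psi(\phi)=K\ell$, and $\zeta$ is the $\mf z$-component of $\ell$, then
\[
|\phi(u,z)-\omega_\ell(u,z)|\le C\,|\zeta|\,|u|^2\qquad(u\in\V,\ z\in\mf z).
\]
\end{theorem}

To prove Theorems~\ref{main} and~\ref{estimate} we quote only the parametrization of $\Delta(K,N)$ and the construction of the bijection $\Psi$ (Theorems~\ref{param} and~\ref{psi}). Neither says anything about topology. With one further argument, the method gives the whole conjecture, which to our knowledge has remained open.

\begin{theorem}
\label{general}
The map $\Psi$ is a homeomorphism for every nilpotent Gelfand pair.
\end{theorem}

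Several of our ingredients have earlier sources. Maximizing the pointwise norm of a section to find a point with prescribed moment is a standard device in symplectic geometry; see \cite{GS,Ness,Brion}. Our critical point equation \eqref{critical} is the well-adaptedness condition of \cite{GEOM}, where eigenvalue equations are also evaluated at such points. The new step is to take a \emph{global} maximum and use the bound that comes with it. The finiteness argument in the second case of Lemma~\ref{compact} follows \cite{F+}. The limit of powers at the end of Section~\ref{all} is in the spirit of Clerc's Mehler--Heine formula \cite{Clerc}.

Section~\ref{reps} recalls the Fock model and the spherical functions. Section~\ref{moment} locates the spherical points and proves Theorem~\ref{estimate}. Section~\ref{model} completes the proof of Theorem~\ref{main}. The last two sections are not needed for that proof: Section~\ref{all} proves Theorem~\ref{general}, and Section~\ref{example} gives an example.

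\subsection{Preliminaries and Notation}
\begin{itemize}
\item The pair $(K,N)$ is any nilpotent Gelfand pair unless we say otherwise. The group $K$ may be disconnected, and $dk$ is normalized Haar measure.
\item We view $N$ as $\mf n$ with the product $x\cdot y=x+y+\frac12[x,y]$, and write $x=(u,z)\in\V\oplus\mf z$.
\item The invariant inner product $\langle\cdot,\cdot\rangle$, with norm $|\cdot|$, identifies $\mf n^*$ with $\mf n$. Both $\Delta(K,N)$ and $\mf n^*/K$ are metrizable, so we may argue with sequences.
\item For $\zeta\in\mf z$, the skew operator $J_\zeta$ on $\V$ is defined by $\langle J_\zeta u,w\rangle=\langle\zeta,[u,w]\rangle$. We fix $c$ such that $|J_\zeta u|\le c|\zeta||u|$ for all $\zeta$ and $u$.
\end{itemize}

\section{Representation Theory and Spherical Functions}
\label{reps}

All points of a coadjoint orbit $\OO\subset\mf n^*$ have the same $\mf z$-component $\zeta$. Put $J=J_\zeta$, $\mf w=J\V$ and $\mf a=\ker J$. Since $\Ad^*(u)\ell=\ell-Ju$ for $u\in\V$ and $\ell\in\OO$, we have $\OO=\ell_\OO+\mf w$ for a unique $\ell_\OO\in\zeta+\mf a$, called the \emph{aligned point}.

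Let $|J|=(-J^2)^{1/2}$, and give $\mf w$ the complex structure $J|J|^{-1}$. For $u,w\in\V$ set
\begin{equation}
\label{form}
(u\,|\,w)=\langle |J|u,w\rangle-i\langle Ju,w\rangle,\qquad
\|u\|^2=(u\,|\,u)\le c|\zeta||u|^2 .
\end{equation}
On $\mf w$ this is a Hermitian inner product, linear in $u$. It vanishes when either argument lies in $\mf a$. Functions on $\mf w$ will be regarded as functions on $\V$ that are constant along $\mf a$.

The irreducible representation of $N$ attached to $\OO$ acts on the Fock space of entire functions on $\mf w$ that are square integrable against $e^{-\|w\|^2/2}$. For $x=(u,z)$ it is given by
\begin{equation}
\label{fock}
(\pi(x)g)(w)=e^{i\langle\ell_\OO,x\rangle}\,e^{-(w|u)/2-\|u\|^2/4}\,g(w+u).
\end{equation}
The stabilizer $K_\OO$ of $\OO$ in $K$ fixes $\ell_\OO$ and acts unitarily on $\mf w$. The operators $W(k)g=g\circ k^{-1}$, $k\in K_\OO$, satisfy $W(k)\pi(x)W(k)^{-1}=\pi(kx)$. They therefore commute with
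\[
T(x)=\int_K\pi(kx)\,dk .
\]
We call the irreducible $K_\OO$-submodules of $\C[\mf w]$ \emph{constituents}.

\begin{theorem}[\cite{Car,BJR1}; see also {\cite[Theorem 2.1]{FRY1}}]
\label{param}
The $K_\OO$-module $\C[\mf w]$ is multiplicity free. If $h$ is a unit vector in a constituent $P$, then $\phi_{\OO,P}(x)=\langle T(x)h,h\rangle$ is a bounded spherical function. Every element of $\Delta(K,N)$ has this form, and two pairs $(\OO,P)$ give the same function exactly when they are conjugate under $K$.
\end{theorem}

By multiplicity one, each constituent consists of homogeneous polynomials of a single degree. By Schur's lemma,
\begin{equation}
\label{schur}
T(x)h=\phi_{\OO,P}(x)\,h\qquad(h\in P).
\end{equation}
The case $\zeta=0$ is included. There $\OO=\{\ell\}$, $\mf w=0$, $P=\C$ and $\phi_{\OO,P}=\omega_\ell$.

\section{Moment Map and Spherical Points}
\label{moment}

\begin{definition}
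The \textbf{moment map} $\tau_\OO:\OO\to\mf k_\OO^*$ is given by
\[
\tau_\OO(\ell_\OO+Jv)(Z)=-\tfrac12\langle\ell_\OO,[v,Zv]\rangle=-\tfrac12\langle Jv,Zv\rangle
\qquad(v\in\mf w,\ Z\in\mf k_\OO).
\]
\end{definition}

Fix a maximal torus of $K_\OO$ and a Borel subalgebra $\mf b\subset(\mf k_\OO)_\C$ containing its Lie algebra. Each constituent $P$ contains a \emph{highest weight vector}, that is, some $h\ne0$ with $dW(Z)h=i\alpha(Z)h$ for all $Z\in\mf b$. Here $\alpha\in\mf k_\OO^*$ is a real functional whose complex linear extension vanishes on the root spaces. A \emph{spherical point} for $P$ is a point $\ell\in\OO$ with $\tau_\OO(\ell)\in\Ad^*(K_\OO)\alpha$. The following description of $\Psi$ is also the one used in \cite{F+}.

\begin{theorem}[\cite{BRfree}, in particular Proposition 5.3]
\label{psi}
The map $\Psi$ is a bijection onto $\mc A(K,N)$, and $\Psi(\phi_{\OO,P})=K\ell$ for any spherical point $\ell$ for $P$.
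\end{theorem}

The next lemma is the heart of the paper.

\begin{lemma}
\label{key}
Let $h\in P$ be a highest weight vector, and let $v\in\mf w$ be a point at which $M(w)=|h(w)|e^{-\|w\|^2/4}$ attains its maximum. Put
\[
\ell=\ell_\OO+Jv,\qquad f(x)=\frac{(\pi(x)h)(v)}{h(v)} .
\]
Then:
\begin{enumerate}
\item[(a)] $\phi_{\OO,P}(x)=\int_K f(kx)\,dk$;
\item[(b)] $\Psi(\phi_{\OO,P})=K\ell$ and $\|v\|^2=2\deg h$;
\item[(c)] $|f(x)|\le1$ and $|f(x)-e^{i\langle\ell,x\rangle}|\le 3\|u\|^2$ for all $x=(u,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximum exists and is positive because $h$ is a nonzero polynomial. Part (a) is \eqref{schur} evaluated at $v$.

By \eqref{fock}, $|f(x)|=M(v+u)/M(v)\le1$. Since $(u\,|\,v)-(v\,|\,u)=2i\langle Jv,u\rangle$, formula \eqref{fock} also gives
\begin{equation}
\label{factor}
f(x)=e^{i\langle\ell,x\rangle}e^{-\|u\|^2/4}F(u),\qquad\text{where}\quad
F(u)=e^{-(u|v)/2}\,\frac{h(v+u)}{h(v)} .
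\end{equation}
Thus $F$ is entire on $\mf w$, with
\begin{equation}
\label{bound}
F(0)=1,\qquad |F(u)|\le e^{\|u\|^2/4}.
\end{equation}
It follows that $\operatorname{Re}dF_0=0$. As $dF_0$ is complex linear, $dF_0=0$. In terms of $h$ this says that
\begin{equation}
\label{critical}
dh_v(u)=\tfrac12(u\,|\,v)\,h(v)\qquad(u\in\mf w).
\end{equation}

For (b), take $u=v$ in \eqref{critical}. Euler's identity gives $\|v\|^2=2\deg h$. Next take $u=Zv$ with $Z\in\mf k_\OO$. Since $Z$ is skew-Hermitian, $(Zv\,|\,v)=i\langle Jv,Zv\rangle$, and so
\[
(dW(Z)h)(v)=-dh_v(Zv)=i\,\tau_\OO(\ell)(Z)\,h(v).
\]
The two outer terms extend complex linearly in $Z$. For $Z\in\mf b$ the left one equals $i\alpha(Z)h(v)$. Hence the real functionals $\tau_\OO(\ell)$ and $\alpha$ agree on $\mf b$, and therefore on $\mf b+\overline{\mf b}=(\mf k_\OO)_\C$. So $\ell$ is a spherical point for $P$, and $\Psi(\phi_{\OO,P})=K\ell$.

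For (c) we may assume $\|u\|<1$, as the difference to be estimated is at most $2$. The function $F-1$ vanishes to second order at $0$, and by \eqref{bound} it is bounded by $1+e^{1/4}$ on the unit ball of $\mf w$. The Schwarz lemma, applied on each complex line through $0$, gives $|F(u)-1|\le(1+e^{1/4})\|u\|^2$. Therefore
\[
|e^{-\|u\|^2/4}F(u)-1|\le|F(u)-1|+\tfrac14\|u\|^2\le3\|u\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Both $\omega_\ell$ and $|\zeta|$ depend only on $K\ell$, so by (b) we may take $\ell$ as in Lemma~\ref{key}. Replace $x$ by $kx$ in (c), integrate over $K$, and use (a) and \eqref{form}. This gives the inequality with $C=3c$.
\end{proof}

\section{The Orbit Model}
\label{model}

We deduce Theorem~\ref{main} from two lemmas about sequences. The first holds for every pair.

\begin{lemma}
\label{bounded}
If $\phi_n$ converges in $\Delta(K,N)$, then the orbits $\Psi(\phi_n)$ lie in a bounded subset of $\mf n^*$.
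\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\Psi(\phi_n)=K r_n\xi_n$ with $r_n\to\infty$ and unit vectors $\xi_n\to\xi$. Theorem~\ref{estimate} at the point $\xi/r_n$ gives
\[
|\phi_n(\xi/r_n)-\omega_{\xi_n}(\xi)|\le C/r_n .
\]
Locally uniform convergence implies $\phi_n(\xi/r_n)\to1$. Hence $\int_Ke^{i\langle\xi,k\xi\rangle}dk=1$. This is impossible, because the integrand is continuous, has modulus one, and equals $e^{i}\neq1$ at the identity.
\end{proof}

\begin{lemma}
\label{compact}
Assume that $(K,N)$ satisfies Definitions~\ref{central} and~\ref{nondeg}. If the orbits $\Psi(\phi_n)$ lie in a bounded set, then there is $\phi\in\Delta(K,N)$ such that $\phi_n\to\phi$ and $\Psi(\phi_n)\to\Psi(\phi)$ along a subsequence.
\end{lemma}

\begin{proof}
Every $K$-orbit in $\mf z$ meets $\R A$. This is trivial if $\dim\mf z=1$. If $\dim\mf z\geq2$, an orbit of codimension one is open and closed in a sphere, so $K$ is transitive on spheres. We may thus write $\phi_n=\phi_{\OO_n,P_n}$, where $\OO_n$ has $\mf z$-component $\lambda_nA$ with $\lambda_n\in\R$. Choose $v_n$ and $\ell_n$ as in Lemma~\ref{key}, and pass to a subsequence with $\ell_n\to\ell$ and $\lambda_n\to\lambda$.

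Suppose that $\lambda=0$. Then $\omega_\ell\in\Delta(K,N)$ and $\Psi(\omega_\ell)=K\ell=\lim\Psi(\phi_n)$. By Theorem~\ref{estimate}, $\phi_n-\omega_{\ell_n}\to0$ locally uniformly. Hence $\phi_n\to\omega_\ell$.

Suppose that $\lambda\ne0$. We may assume that $\lambda_n/\lambda>0$ for all $n$. As $J_A$ is invertible, $\OO_n=\lambda_nA+\V$. These orbits and $\OO=\lambda A+\V$ have the same stabilizer and define the same complex structure on $\V$, so they have the same constituents. Their Hermitian norms are related by $\|\cdot\|_n^2=(\lambda_n/\lambda)\|\cdot\|^2$. The points $v_n=(\lambda_nJ_A)^{-1}(\ell_n-\lambda_nA)$ are bounded, so by Lemma~\ref{key}(b) the degrees of the $P_n$ are bounded. Only finitely many constituents occur, and we may assume that $P_n=P$ for all $n$.

Now fix a highest weight vector $h\in P$ and a maximum point $v$ for $\OO$. Since $h$ is homogeneous, $\sqrt{\lambda/\lambda_n}\,v$ is a maximum point for $\OO_n$, and it tends to $v$. Apply Lemma~\ref{key} with these choices. Part (b) gives $\Psi(\phi_n)\to\Psi(\phi_{\OO,P})$, and part (a) with formula \eqref{fock} gives $\phi_n\to\phi_{\OO,P}$ locally uniformly.
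\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume either that $\phi_n\to\phi$ or that $\Psi(\phi_n)\to\Psi(\phi)$. In both cases the orbits $\Psi(\phi_n)$ are bounded, in the first case by Lemma~\ref{bounded}. By Lemma~\ref{compact}, every subsequence has a further subsequence along which $\phi_n\to\phi'$ and $\Psi(\phi_n)\to\Psi(\phi')$ for some $\phi'\in\Delta(K,N)$. Limits are unique and $\Psi$ is injective, so $\phi'=\phi$. Hence both $\phi_n\to\phi$ and $\Psi(\phi_n)\to\Psi(\phi)$.
\end{proof}

\section{General Nilpotent Gelfand Pairs}
\label{all}

Definitions~\ref{central} and~\ref{nondeg} were used only in Lemma~\ref{compact}. To prove Theorem~\ref{general}, it is therefore enough to prove that lemma for an arbitrary pair. The rank of $J_\zeta$ and the stabilizer can now jump at a nonzero limit $\zeta$. We deal with this by taking limits of the functions $f$ of Lemma~\ref{key} together with all their powers.

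First, every highest weight vector in $\C[\mf w]$ lies in a single constituent. This holds because the identity component $K_\OO^\circ$ also acts without multiplicities, a known fact \cite{BJR99} whose proof we recall. By Frobenius reciprocity, the multiplicities of $K_\OO^\circ$ are at most $[K_\OO:K_\OO^\circ]$. But two independent highest weight vectors $g,h$ of equal weight would give $m+1$ independent ones $g^jh^{m-j}$ of equal weight, for every $m$.

Next, let $m$ be a positive integer. The orbit $m\OO$ has the same space $\mf w$, complex structure, stabilizer and constituents as $\OO$. Its Hermitian form is $m(\cdot\,|\,\cdot)$. Write $\pi_m$ and $T_m$ for its operators, so that $\pi_m(x)g^m=(\pi(x)g)^m$. If $h,v,f$ are as in Lemma~\ref{key} for $\OO$, then $h^m,v,f^m$ are as in that lemma for $m\OO$ and the constituent containing $h^m$. Apply $\pi_m(x)$ to the eigenvalue equation \eqref{schur} for $T_m(y)h^m$ and evaluate at $v$. This gives
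\begin{equation}
\label{mean}
\int_Kf(x\cdot ky)^m\,dk=f(x)^m\int_Kf(ky)^m\,dk\qquad(x,y\in N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Let the orbits $\Psi(\phi_n)$ be bounded. For each $n$ choose $\ell_n$, $f_n$, $F_n$ as in Lemma~\ref{key} and \eqref{factor}, and assume that $\ell_n\to\ell$. Let $\OO$ be the coadjoint orbit through $\ell$, with the notation of Section~\ref{reps}. Then $J_n\to J$, $|J_n|\to|J|$ and $\|\cdot\|_n\to\|\cdot\|$.

\emph{Step 1: the limit of $f_n$.} By \eqref{bound} and Cauchy's inequalities,
\[
|(dF_n)_u(u')|\le C_R\|u'\|_n,\qquad |(d^2F_n)_u(u',u'')|\le C_R\|u'\|_n\|u''\|_n
\]
whenever $\|u\|_n\le R$, with $C_R$ independent of $n$. Hence a subsequence of $F_n$ converges locally in $C^1$ to a function $F$ on $\V$ with $F(0)=1$. The first inequality shows that $F$ is constant along $\mf a$. The Cauchy--Riemann equations $dF_n\circ J_n=i\,dF_n\circ|J_n|$ pass to the limit, so $F$ is entire on $\mf w$.

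Write $\ell=\ell_\OO+Jv$ with $v\in\mf w$, and define an entire function $h$ on $\mf w$ by $h(v+u)=e^{(u|v)/2}F(u)$. We let $\pi_m$ and $T_m$ act on all entire functions, by the same formulas as before. By \eqref{factor}, $f_n$ converges locally uniformly to
\[
f(x)=e^{i\langle\ell,x\rangle}e^{-\|u\|^2/4}F(u)=(\pi(x)h)(v).
\]
The limit $f$ inherits \eqref{mean} and the inequalities of Lemma~\ref{key}(c).

\emph{Step 2: each power of $h$ lies in one constituent.} Put $\psi_m(y)=\int_Kf(ky)^m\,dk$. By \eqref{mean}, the function $g=T_m(y)h^m-\psi_m(y)h^m$ satisfies $(\pi_m(x)g)(v)=0$ for all $x$. By \eqref{fock}, $g=0$.

The isotypic projection $E_Q$ onto a constituent $Q$ is an integral of the operators $W(k)$ against a character. It therefore acts continuously on entire functions and commutes with $T_m(y)$. By Taylor expansion, it maps entire functions into $Q$, and each entire function is the sum of its projections. If $E_Qh^m\ne0$, then \eqref{schur} gives $\psi_m=\phi_{m\OO,Q}$. By the uniqueness in Theorem~\ref{param}, this happens for exactly one constituent $Q=Q_m$. Thus
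\[
h^m\in Q_m,\qquad \psi_m=\phi_{m\OO,Q_m}.
\]
In particular, $\phi_n\to\psi_1\in\Delta(K,N)$ by Lemma~\ref{key}(a).

\emph{Step 3: $\Psi(\psi_1)=K\ell$.} The set
\[
\{[g]\in\mathbb P(Q_1): g^m\in Q_m\text{ for all }m\geq1\}
\]
is Zariski closed, contains $[h]$, and is stable under the complexification of $K_\OO^\circ$. By Borel's fixed point theorem \cite[Theorem 10.4]{Borel}, a connected solvable algebraic group acting on a nonempty projective variety fixes a point. So there is a highest weight vector $g\in Q_1$ with $g^m\in Q_m$ for all $m$. Let $\ell'$ and $f'$ be obtained from $g$ by Lemma~\ref{key}. Then $\Psi(\psi_1)=K\ell'$, and Lemma~\ref{key}(a) for $m\OO$ gives
\[
\int_Kf'(kx)^m\,dk=\phi_{m\OO,Q_m}(x)=\int_Kf(kx)^m\,dk .
\]
Replace $x$ by $x/m$. The inequalities of Lemma~\ref{key}(c) imply
\[
|f(x/m)^m-e^{i\langle\ell,x\rangle}|\le m\,|f(x/m)-e^{i\langle\ell,x/m\rangle}|\le 3\|u\|^2/m,
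\]
and likewise for $f'$ and $\ell'$. Letting $m\to\infty$, we obtain $\omega_{\ell'}=\omega_\ell$. A measure is determined by its Fourier transform, so $K\ell'=K\ell$.

Hence $\Psi(\phi_n)\to K\ell=\Psi(\psi_1)$. This is the conclusion of Lemma~\ref{compact}, and the proof of Theorem~\ref{main} now applies unchanged.
\end{proof}

\section{Example}
\label{example}

Let $K=\mathrm U(r)$ act on the Heisenberg group $\C^r\oplus\R$, with bracket $[u,w]=-\operatorname{Im}\sum u_j\overline{w_j}$. Then $J_\lambda$ is multiplication by $i\lambda$, and we may take $c=1$. For $\lambda>0$ the constituents are the spaces of homogeneous polynomials of each degree $d$, with highest weight vectors $w_1^d$. The function $|w_1|^de^{-\lambda|w|^2/4}$ is largest at $v=\sqrt{2d/\lambda}\,e_1$. Lemma~\ref{key} thus gives the spherical point $(i\sqrt{2d\lambda}\,e_1,\lambda)$.

Here the spherical function is a Laguerre function and $\omega_\ell$ is a Bessel function. With $t=\lambda|u|^2/2$, Theorem~\ref{estimate} reads
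\[
\left|\binom{d+r-1}{d}^{-1}L_d^{r-1}(t)\,e^{-t/2}-(r-1)!\,\frac{\mathsf J_{r-1}(2\sqrt{dt})}{(dt)^{(r-1)/2}}\right|\le 6t
\qquad(d\ge1,\ t>0).
\]
Letting $t\to0$ with $dt$ fixed recovers the classical Mehler--Heine limit for Laguerre polynomials.

\end{document}
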